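\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{prg}[thm]{}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\ma}{\mathcal}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\Nu}{\mathcal{N}^1}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Lo}{\operatorname{Locus}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\codim}{\operatorname{codim}}

\title{Fano varieties with a small contraction having a fiber of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
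\begin{abstract}
A small elementary contraction of a smooth Fano $4$-fold contracts planes with normal bundle $\ol(-1)^{\oplus 2}$, and its existence bounds the Picard number. We extend this to higher dimensions. If a smooth complex Fano variety $X$ of dimension $n\geq 6$ has a small elementary contraction with a fiber $\pr^{n-2}$ whose conormal bundle is ample, then $\rho_X\leq 5$. This bound is attained for every $n\geq 6$, and it fails for $n=5$. It holds more generally for smooth fibers of small projective codimension whose normal bundle splits. The proof rests on a result valid for every elementary contraction with a fiber of pure dimension $n-2\geq 3$, which describes the lines meeting the fiber when $\rho_X\geq 6$. The tools are the Lefschetz defect and intersection theory on families of stable maps.
\end{abstract}
\maketitle

\section{Introduction}
\noindent An elementary contraction with a large fiber puts strong restrictions on the Picard number $\rho_X$ of a smooth complex Fano variety $X$. The fibers of a small contraction have dimension at most $n-2$, where $n=\dim X$. For $n=4$ this value is always reached, since by Kawamata \cite{Kaw} every non-trivial fiber is a plane with normal bundle $\ol_{\pr^2}(-1)^{\oplus 2}$. Casagrande \cite{small} proved that a Fano $4$-fold with a small elementary contraction has $\rho_X\leq 12$. After \cite{CS,Cas25} the bound is $\rho_X\leq 9$, and it is attained by the Fano model of the blow-up of $\pr^4$ at eight points \cite{CCF}. Thus the constant cannot be improved, and here we let the dimension grow. Our main result is the following.

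\begin{thm}\label{main}
Let $X$ be a smooth Fano variety of dimension $n\geq 6$. Suppose that $X$ has a small elementary contraction with a fiber $F\cong\pr^{n-2}$ whose conormal bundle is ample. Then $\rho_X\leq 5$.
\end{thm}

Fibers are always taken with their reduced structure. For $n=4$ the assumption on $F$ holds for every small elementary contraction. Hence the theorem of \cite{small}, with the constant $9$, remains true in this form in every dimension $n\geq 6$, where the optimal constant drops to $5$. Th.~\ref{main} is a special case of the next statement.

\begin{thm}\label{barth}
Let $X$ be a smooth Fano variety of dimension $n$, and $F$ a smooth fiber of dimension $n-2$ of an elementary contraction of $X$. Suppose that there is an embedding $F\subset\pr^N$ with $N\leq 2n-8$, such that $\ma{N}_{F/X}\cong\ol_F(-a)\oplus\ol_F(-b)$ with $a,b>0$. Then $\rho_X\leq 5$.
\end{thm}

Both numbers are optimal. The value $\rho_X=5$ is reached for every triple $(F,a,b)$ that occurs (Ex.~\ref{ex5}). For $N=2n-7$ there are examples with $\rho_X=6$, one of which is a Fano $5$-fold with $F\cong\pr^3$ and $\ma{N}_{F/X}\cong\ol(-1)^{\oplus 2}$ (Ex.~\ref{ex6}).

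Most of the argument needs no assumption on the singularities or on the normal bundle of the fiber. As in \cite{small}, a \emph{line} is a rational curve of anticanonical degree one.

\begin{thm}\label{general}
Let $X$ be a smooth Fano variety of dimension $n\geq 5$, and $f\colon X\to Y$ an elementary contraction with a fiber $F$ of pure dimension $n-2$. Assume that $f$ is not the projection of a product $Y\times F$.
\begin{enumerate}[$(a)$]
\item If $\rho_X\geq 6$, some point of $F$ lies on infinitely many lines not contained in $F$.
\item If $\rho_X\geq 7$, let $V$ be a family of lines, not contracted by $f$, whose locus meets $F$. Then $\dim V=\dim\Lo V=n-2$ and $\dim(F\cap\Lo V)=n-4$. There are at least $\rho_X-4$ such families with linearly independent classes.
\end{enumerate}
\end{thm}

The loci in $(b)$ are the analogues of the exceptional planes of a $4$-fold. We are able to exclude them under the assumptions of Th.~\ref{barth}, but not in general. In particular we prove no unconditional bound for $n=5$, and the following is left open.

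\begin{question}
In the setting of Th.~\ref{general}, is $\rho_X\leq 6$ always true?
\end{question}

\medskip

\noindent{\bf Previous work.}
For divisors, Tsukioka \cite{Tsu} classified the Fano manifolds containing $\pr^{n-1}$ with negative normal bundle, and showed that a prime divisor of Picard number one gives $\rho_X\leq 3$ when $n\geq 3$. An elementary contraction sending a divisor to a curve gives $\rho_X\leq 5$ \cite{Cas09}. We rely on Casagrande's theorem on the Lefschetz defect (Th.~\ref{defect}). The plan of using families of lines to build a divisor whose curves span few numerical classes is taken from \cite{small}. The results on fixed prime divisors used there are special to dimension $4$, and we do not use them.

\medskip

\noindent{\bf Strategy of the proof.}
Suppose that $\rho_X\geq 6$. By Th.~\ref{defect}, the curves in any prime divisor span a space of dimension at least $\rho_X-2$.

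\smallskip

\noindent{\sc Curves of small degree.} We first show that $\N(X)$ is spanned by $F$ and by rational curves of degree at most $3$ meeting $F$ (Prop.~\ref{span}). It follows that the lines meeting $F$ span, with $F$, a subspace of codimension at most $3$. We use the divisor relation of Lee and Pandharipande \cite{LP} and the positivity of the cotangent class on curves through a very general point. This step is in the spirit of the Gromov--Witten approach to the generalized Mukai conjecture \cite{OAI} (see also \cite{Li}), and similar dimension counts appear in \cite{PD}. No result of these three papers is needed.

\smallskip

\noindent{\sc Divisors covered by lines.} If $n\geq 5$, a subvariety of codimension two meeting $F$ properly cuts $F$ in positive dimension. A sign computation then restricts the classes of all families of lines that cover a divisor and meet $F$ (Lemma \ref{key}). This gives Th.~\ref{general}$(b)$. Part $(a)$ requires in addition the Hodge index theorem on a family of conics.

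\smallskip

\noindent{\sc The local model.} In the setting of Th.~\ref{barth}, a variant of the classical affine cone argument shows that two loci of lines meeting $F$ must also meet outside $F$. This is incompatible with their numerical classes.

\medskip

\noindent{\bf Summary.} Section \ref{prel} fixes the notation, and Section \ref{secspan} treats curves of small degree. Th.~\ref{general} is proved in Sections \ref{seclines}--\ref{secfinite}, and Theorems \ref{main} and \ref{barth} in Section \ref{seclocal}. The examples are in Section \ref{secex}.

\section{Notation and preliminaries}\label{prel}
\noindent Throughout, $X$ is a smooth complex Fano variety of dimension $n$, and \emph{degree} means anticanonical degree. We write $\N(X)$ and $\Nu(X)$ for the real vector spaces of one-cycles and of divisors modulo numerical equivalence. For a closed subset $Z\subset X$, we denote by $\N(Z,X)\subseteq\N(X)$ the span of the classes of curves in $Z$.

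\begin{thm}[\cite{codim}, Th.~1.1]\label{defect}
Suppose that $X$ contains a prime divisor $D$ with $\codim\N(D,X)\geq 3$. Then either $X$ is the product of a del Pezzo surface and another variety, or there is a flat surjective morphism $X\to X'$ with connected fibers, where $X'$ is a Fano manifold of dimension $n-2$ and $\rho_X-\rho_{X'}=4$.
\end{thm}

All stable maps have genus zero; see \cite{FP}. Every irreducible component of $\Mb_{0,k}(X,\beta)$ has dimension at least $n-3+k+\deg\beta$. Requiring a marked point to map to a closed subset of pure codimension $c$ lowers the dimension by at most $c$. When a component of a moduli space carries no universal family, we replace it with a generically finite cover that does.

Let $\pi\colon\ma{C}\to B$ be a family of pointed stable maps of class $\beta$ over an irreducible projective variety, with evaluation $e\colon\ma{C}\to X$. Its \emph{locus} is $e(\ma{C})$. We denote by $\sigma$ both the section given by the (first) marked point and its image, and we set
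$$\ev:=e\circ\sigma\colon B\to X,\qquad \psi:=-\sigma_{|\sigma}\in\Nu(B),\qquad \xi:=\sigma+\psi\in\Nu(\ma{C}).$$
Here and below we omit $\pi^*$.

A \emph{tail} of a fiber is the part that a node separates from $\sigma$. If the general fiber is smooth, the tails of class $\alpha$ form an effective Cartier divisor $\tau_\alpha$ on $\ma{C}$, and for every $u\in\Nu(X)$
\begin{equation}\label{LP}
e^*u\equiv \ev^*u+(u\cdot\beta)\,\xi-\sum_\alpha(u\cdot\alpha)\,\tau_\alpha.
\end{equation}
This is a form of \cite[Th.~1]{LP}. The two sides have the same degree on every component of every fiber, and they agree on $\sigma$. For the same reason, in any family, a class $u$ that is trivial on all components of all fibers satisfies $e^*u\equiv\ev^*u$. This gives the following.

\begin{lemma}\label{locus}
If $\ev(B)\subseteq Z$, then $\N(e(\ma{C}),X)$ is contained in the span of $\N(Z,X)$ and of the classes of the components of the fibers.
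\end{lemma}

\begin{lemma}\label{psi}
Let $b\subset B$ be an irreducible curve contracted by $\ev$. Then $\psi\cdot b\geq 0$. The inequality is strict if, over $b$, the components carrying $\sigma$ sweep out a surface in $X$.
\end{lemma}
\begin{proof}
After a base change these components form an irreducible surface. If $e$ is constant on it, we use that cotangent classes are nef on $\Mb_{0,k}$. Otherwise the pull-back of an ample class is nef, non-zero, and trivial on $\sigma$, and we apply the Hodge index theorem.
\end{proof}

A \emph{family of lines} is an irreducible component $V$ of $\Mb_{0,0}(X,\alpha)$ with $\deg\alpha=1$, and we set $[V]:=\alpha$. It is a projective variety with $\dim V\geq n-2$, and it has a universal $\pr^1$-fibration $U\to V$ with evaluation $e\colon U\to X$. For $V'\subseteq V$ closed, $\Lo V'$ is the union of the lines of $V'$.

\begin{lemma}\label{lines}
Let $P\to T$ be a family of pointed lines of class $\alpha$, with $T$ finite over $\Mb_{0,1}(X,\alpha)$. Suppose that $\ev(T)\subseteq Z$ and $\alpha\notin\N(Z,X)$. Then $\xi\equiv e^*u$ for every $u\in\N(Z,X)^\perp$ with $u\cdot\alpha=1$. Moreover every curve contracted by $e$ lies in $\sigma$, so that $\dim e(P)=\dim T+1$.
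\end{lemma}
\begin{proof}
The first assertion follows from \eqref{LP}. If $e$ contracts an irreducible curve $c$, then $\xi\cdot c=0$, and \eqref{LP} shows that $\ev$ contracts the curve $\pi(c)$. By Lemma \ref{psi} we get $\sigma\cdot c=-\psi\cdot c<0$.
\end{proof}

\begin{remark}\label{sweep}
Let $V$ be a family of lines, and $W\subset\Lo V$ an irreducible closed subset of dimension $k$ that contains no line of $V$. Choose an irreducible subvariety of $U$ of dimension $k$ mapping onto $W$. It is finite over $V$, so its image $V'\subseteq V$ has dimension $k$. Then $G:=\Lo V'$ is irreducible and strictly contains $W$. Hence
$$\dim G=k+1\qquad\text{and}\qquad\N(G,X)\subseteq\N(W,X)+\R[V].$$
\end{remark}

\section{Rational curves of small degree meeting a subvariety}\label{secspan}

\begin{proposition}\label{span}
Let $Z\subset X$ be a closed subset of pure codimension $c\geq 1$, and $u\in\N(Z,X)^\perp$ a non-zero class. Then there is a class $\alpha$ with $u\cdot\alpha\neq 0$ such that one of the following holds:
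\begin{enumerate}[$(i)$]
\item $\deg\alpha\leq c$, and some stable map of class $\alpha$ meets $Z$;
\item $\deg\alpha=c+1$, and the stable maps of class $\alpha$ meeting $Z$ cover $X$.
\end{enumerate}
\end{proposition}
\begin{proof}
For every class $\alpha$, let $\Omega_\alpha\subseteq X$ be the closed subset covered by the stable maps of class $\alpha$ that meet $Z$. Fix a very general point $x\in X\smallsetminus Z$. Then every rational curve through $x$ is free \cite[II.3.11]{Kol}, and $x\in\Omega_\alpha$ implies $\Omega_\alpha=X$.

\begin{prg}
There is an irreducible rational curve through $x$, meeting $Z$, whose class $\beta$ satisfies $u\cdot\beta\neq 0$.

By the cone theorem, $u$ is non-zero on some rational curve. We attach very free teeth to this curve and smooth a subcomb to a free curve \cite[II.7.9--7.10]{Kol}. This shows that $u$ is non-zero on some free curve $C$. Let $C_0$ be a very free curve through $x$ and a point $z\in Z$ \cite[IV.3.9]{Kol}. If $u\cdot C_0\neq 0$ we are done. Otherwise we attach a deformation of $C$ at a general point of $C_0$, and smooth the union keeping $x$ and $z$ fixed.

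We take this curve to be birational onto its image, and set $d:=\deg\beta$. If $d\leq c+1$ we can choose $\alpha=\beta$, so assume that $d\geq c+2$.
\end{prg}

\begin{prg}
Consider the two-pointed stable maps of class $\beta$ that send the first marked point to $x$ and the second one to $Z$. Let $\ma{C}\to B$ be the family over an irreducible component containing our curve, with sections $\sigma$ and $\sigma_2$. We have $k:=\dim B\geq d-1-c\geq 1$. We show that $\psi^k>0$.

The class $\psi$ is nef by Lemma \ref{psi}. Let $A$ be very ample on $X$. Multiplying \eqref{LP} for $A$ by $e^*A$ and pushing forward, we get
$$(A\cdot\beta)^2\psi\equiv\pi_*(e^*A)^2+\sum_\alpha(A\cdot\alpha)\,\pi_*(e^*A\cdot\tau_\alpha).$$
The last sum is effective. The class $\pi_*(e^*A)^2$ is the pull-back of an ample class under the generically finite map from $B$ to the Chow variety of $X$. Hence $\psi$ is big.
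\end{prg}

\begin{prg}
Restricting \eqref{LP} for $u$ to $\sigma_2$ gives
$$(u\cdot\beta)\,\psi\equiv\sum_\alpha(u\cdot\alpha)\,\sigma_2^*\tau_\alpha.$$
Therefore there are a class $\alpha$ with $u\cdot\alpha\neq 0$, and a component $\Delta$ of $\sigma_2^*\tau_\alpha$, such that $\psi^{k-1}\cdot\Delta\neq 0$.

In the general fiber over $\Delta$, let $C_1$ be the component carrying $\sigma$, let $d_1$ be its degree, and let $j$ be the number of nodes on it. Let $C_2$ be the tail attached to $C_1$ that carries $\sigma_2$, and let $d_2$ be its degree. Then $C_2$ contains a tail of class $\alpha$ meeting $Z$. The other $j-1$ tails attached to $C_1$ have positive degree by stability, so $d\geq d_1+d_2+j-1$.

On a generically finite cover of $\Delta$, the component $C_1$ with its special points defines a morphism to $\Mb_{0,j+1}(X,[C_1])$, and $\psi$ is pulled back under this morphism. Thus the image has dimension at least $k-1$. On the other hand $C_1$ is either contracted to $x$, or a free curve through $x$. In both cases the space of such pointed curves has pure dimension $d_1+j-2$. We obtain
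$$d-2-c\leq k-1\leq d_1+j-2\leq d-d_2-1,$$
so that $\deg\alpha\leq d_2\leq c+1$.

If $\deg\alpha\leq c$ we have $(i)$. Otherwise $\alpha=[C_2]$ and all the inequalities are equalities. Then the image of $\Delta$ is dense in a component of the space above. In particular the node $C_1\cap C_2$ is a general point of $C_1$. Hence $x\in e(C_1)\subseteq\Omega_\alpha$, and we have $(ii)$.\qedhere
\end{prg}
\end{proof}

\section{Lines and conics meeting the fiber}\label{seclines}

\begin{prg}\label{setting}
In Sections \ref{seclines}--\ref{secfinite} we take $X$, $f$, $F$ as in Th.~\ref{general}, and we assume that $\rho_X\geq 6$. We set $m:=n-2\geq 3$. We denote by $R$ the extremal ray of $f$, and by $A$ an ample divisor on $X$. Note that $\N(F,X)=\R R$, and that a curve with class in $R$ is either contained in $F$ or disjoint from it.
\end{prg}

\begin{lemma}\label{big}
Every closed subset $D\subseteq X$ of dimension at least $m+1$ satisfies $\dim\N(D,X)\geq\rho_X-2\geq 4$.
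\end{lemma}
\begin{proof}
Otherwise Th.~\ref{defect} applies. A morphism defined on $X$ is either constant or finite on each component of $F$, because $\dim\N(F,X)=1$. In the product case the projection to the surface is constant on $F$, as $m\geq 3$. Then $F$ is a fiber of this projection, which coincides with $f$; this is excluded. In the other case $X\to X'$ has two-dimensional fibers, so $F\to X'$ is finite and surjective. Hence $\rho_{X'}=1$ and $\rho_X=5$, a contradiction.
\end{proof}

We say that a family of lines $V$ is \emph{incident} if $[V]\notin R$ and $\Lo V$ meets $F$. We set
$$\Pi_V:=\R R+\R[V],\qquad S:=\R R+\sum_{V\text{ incident}}\R[V]\subseteq\N(X).$$
Every line meeting $F$ has class in $S$.

An \emph{incidence variety} of an incident family $V$ is an irreducible component $T$ of $e^{-1}(F)\subset U$. It carries a family of pointed lines $P_T\to T$ with $\ev(T)\subseteq F$, whose locus we denote by $F_T$. Lemma \ref{lines} applies to it with $Z=F$.

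\begin{lemma}\label{incidence}
Let $T$ be an incidence variety of an incident family $V$.
\begin{enumerate}[$(a)$]
\item We have $\dim V=\dim F_T=m$, $\dim T=m-1$, and $\N(F_T,X)\subseteq\Pi_V$. If $E=\Lo V$ is a divisor, then it contains no component of $F$, and $E\cdot R>0$.
\item The class $\psi$ is nef on $T$.
\item If $W\subset P_T$ is a prime divisor with $W\neq\sigma$ and $\xi_{|W}\equiv 0$, then $W\cap\sigma=\emptyset$ and $\psi\equiv 0$.
\item If $\ev\colon T\to F$ is not generically finite, then $\dim(F_T\cap F)=m-2$. This is the case whenever $\Lo V$ is not a divisor.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ We have $\N(F_T,X)\subseteq\Pi_V$ by Lemma \ref{locus}. Lemmas \ref{lines} and \ref{big} give
$$m\geq\dim F_T=\dim T+1\geq\dim U-1=\dim V\geq m.$$
Thus $e^{-1}(F)$ has pure dimension $m-1$, so $\Lo V$ contains no component of $F$. A divisor that meets $F$ and contains none of its components is positive on $R$.

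$(b)$ The pull-back under $f$ of an ample class is nef and trivial on $F$. On $P_T$ it is a positive multiple of $\xi$. For a curve $b\subset T$ we get $\psi\cdot b=\xi^2\cdot\pi^{-1}(b)\geq 0$.

$(c)$ The divisor $W$ contains no fiber, so it dominates $T$. On $W$ the effective divisor $\sigma_{|W}$ is numerically equivalent to $-\psi$, and $\psi$ is nef. Hence both vanish.

$(d)$ We have $\dim\ev(T)\leq m-2$, and $\psi\not\equiv 0$ by Lemma \ref{psi}. By $(c)$, no prime divisor of $P_T$ other than $\sigma$ maps into $F$. So $\dim(F_T\cap F)\leq m-2$, and equality holds because $X$ is smooth. Finally, if $\dim\Lo V\leq m$, all fibers of $e\colon U\to X$ have positive dimension at each point. The fiber through a general point of $T$ is locally contained in $T$.
\end{proof}

\begin{proposition}\label{conics}
We have $\dim S\geq\rho_X-3$. Suppose that $\dim S\leq\rho_X-2$. Then there are a class $\gamma\notin S$ of degree $2$, and an irreducible component $M$ of $\ev^{-1}(F)\subset\Mb_{0,1}(X,\gamma)$, such that:
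\begin{enumerate}[$(a)$]
\item $\dim M=m$, the general member of $M$ is irreducible, and the locus of $M$ is a prime divisor;
\item every reducible member is a union $\ell\cup\ell'$ of two lines, where $\ell$ carries the marked point, $[\ell]\notin R$, and $\ell'\cap F=\emptyset$.
\end{enumerate}
\end{proposition}
\begin{proof}
We can assume that $\dim S\leq\rho_X-2$.

\begin{prg}
Suppose that every stable map of degree $2$ meeting $F$ has class in $S$. We apply Prop.~\ref{span} to $F$ and to a non-zero class in $S^\perp$. This gives a family of pointed stable maps of degree $3$ and class $\alpha$, with marked point in $F$, whose locus is $X$. In each member we can order the components so that every initial union is connected and contains the marked point. Such a union has class $\alpha$, or degree at most $2$ and class in $S$. Hence all components have class in $S+\R\alpha$, and Lemma \ref{locus} gives $\rho_X\leq\dim S+1$, a contradiction.

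So there are $\gamma\notin S$ of degree $2$, and an irreducible component $M$ of $\ev^{-1}(F)\subset\Mb_{0,1}(X,\gamma)$; we have $\dim M\geq m$. Since $\gamma\notin S$, no member is a double cover of a line, or a union of two lines that both meet $F$. This gives $(b)$; note that $[\ell]\in R$ would imply $\ell\subset F$ and $\ell'\cap F\neq\emptyset$. The members have no automorphisms, so $M$ carries a universal family.
\end{prg}

\begin{prg}\label{tails}
Let $\Delta\subseteq M$ be an irreducible closed subset of reducible members. The pointed lines $\ell$ belong to an incidence variety $T$ of an incident family $V$. The nodes give a morphism $\Delta\to P_T$ whose image is disjoint from $\sigma$, hence finite over $X$ by Lemma \ref{lines}. Therefore the lines $\ell'$, pointed at the node, form a family $P'\to\Delta$ to which Lemma \ref{lines} applies with $Z=F_T$. Its locus $F'$ satisfies
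$$\dim F'=\dim\Delta+1\qquad\text{and}\qquad\N(F',X)\subseteq\Pi_V+\R\gamma.$$
By Lemma \ref{big} we get $\dim\Delta\leq m-1$. Hence the general member of $M$ is irreducible.
\end{prg}

\begin{prg}
Let $D$ be the locus of $M$, and suppose that $\dim D\leq\dim M$. Then a general point $y\in D$ lies on a one-parameter family of members, the general one being irreducible. After a base change we obtain a family of two-pointed stable maps over a curve $b$, with $\sigma$ mapping to $y$ and $\sigma_2$ mapping to $F$. By stability, a tail carrying $\sigma_2$ has degree at most one, so its class lies in $S$. We restrict \eqref{LP} to $\sigma_2$, for $u\in S^\perp$ with $u\cdot\gamma=1$. This gives $\psi\cdot b=0$, against Lemma \ref{psi}.

Thus $\dim D=\dim M+1\geq m+1$. By Lemma \ref{locus} we have $\N(D,X)\subseteq S+\R\gamma\subsetneq\N(X)$. So $D$ is a divisor and $\dim M=m$, and Lemma \ref{big} gives $\dim S\geq\rho_X-3$.\qedhere
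\end{prg}
\end{proof}

\section{Divisors covered by lines}\label{secdiv}
\noindent We keep the setting of \ref{setting}. The next lemma makes essential use of the assumption $n\geq 5$.

\begin{lemma}\label{key}
Let $G\subset X$ be an irreducible subvariety of dimension $m$ with $\dim(G\cap F)=m-2$. Let $V$ be an incident family whose locus $E$ is a divisor. Then $[V]\in\N(G,X)+\R R$.
\end{lemma}
\begin{proof}
Let $F_0$ be a component of $F$ meeting $G$. By Lemma \ref{incidence}$(a)$ the map $e\colon U\to E$ is generically finite, and $e^{-1}(F_0)$ has the expected dimension $m-1$. Its components $T$ are incidence varieties. By the projection formula and the positivity of proper intersection multiplicities \cite[Ch.~8]{Ful}, there are positive integers $\mu_T$ such that
$$\sum_T\mu_T\ev_*[T]=(\deg e)\,E\cdot F_0.$$
Now $G\cdot F_0$ is a non-zero effective cycle of dimension $m-2\geq 1$ in $F$, and $E$ is ample on $F$. Hence $G\cdot F_0\cdot E\cdot A^{m-3}>0$, and for some $T$ we have
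\begin{equation}\label{positive}
G\cdot\ev_*[T]\cdot A^{m-3}>0.
\end{equation}
In particular $\dim\ev(T)=m-1$, so $\ev(T)\not\subset G$.

Suppose that $[V]\notin\N(G,X)+\R R$. Then on $P_T$ the class $\xi$ is pulled back from a class of $X$ that is trivial on $G$. So $\xi$ is numerically trivial on $e^{-1}(G)\subset P_T$. The refined pull-back $\zeta$ of $[G]$ to $P_T$ is supported on $e^{-1}(G)$. Setting $\eta:=\ev^*A$, we get $\zeta\cdot\xi\cdot\eta^{m-3}=0$, and hence
$$G\cdot\ev_*[T]\cdot A^{m-3}=\zeta\cdot\sigma\cdot\eta^{m-3}=-\zeta\cdot\psi\cdot\eta^{m-3}.$$
If $e^{-1}(G)$ has codimension at least two, then $\zeta$ is effective, and the right hand side is $\leq 0$ because $\psi$ and $\eta$ are nef. Otherwise $e^{-1}(G)$ contains a prime divisor different from $\sigma$, and $\psi\equiv 0$ by Lemma \ref{incidence}$(c)$. Both cases contradict \eqref{positive}.
\end{proof}

\begin{remark}\label{some}
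Let $V$ be an incident family, and $V'\subset V$ an irreducible closed subset of dimension $m-1$ whose locus $G$ has dimension $m$. Suppose that some, but not all, lines of $V'$ meet $F$. Then $\dim(G\cap F)=m-2$. Indeed the lines meeting $F$ form a set of dimension at most $m-2$, and each of them meets $F$ in finitely many points.
\end{remark}

\begin{proposition}\label{three}
Suppose that the locus of some incident family is a divisor. Then this is true for every incident family, and $\dim S=3$.
\end{proposition}
\begin{proof}
Let $V_1$ be an incident family with divisorial locus. Since $\dim S\geq 3$, there is an incident family $V_2$ with $\Pi_{V_2}\neq\Pi_{V_1}$.

Let $V$ be any incident family, and suppose that an incidence variety $T$ of $V$ is not generically finite over $F$. By Lemma \ref{incidence}$(d)$ we can apply Lemma \ref{key} to $G=F_T$. We find that $\Pi_{V'}=\Pi_V$ for every incident family $V'$ with divisorial locus. This is impossible for $V=V_2$, so $E_2:=\Lo V_2$ is a divisor. But then it is impossible for every $V$. Hence all incidence varieties are generically finite over $F$, and all incident families have divisorial locus.

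Let $T$ be an incidence variety of $V_1$. The subvariety $F_T$ contains no line of $V_2$, so $F_T\not\subset E_2$ by Rem.~\ref{sweep} and Lemma \ref{big}. On $P_T$ write $e^*E_2=k\sigma+E'$, where $k\geq 0$ and $E'$ is effective and does not contain $\sigma$. Then $E'_{|\sigma}\equiv\ev^*E_2+k\psi$. This class is non-zero, because both terms are nef and $\ev^*E_2\not\equiv 0$. So some component $W$ of $E'$ meets $\sigma$.

The image $e(W)$ has dimension $m-1$ by Lemma \ref{lines}. It lies in $F_T\cap E_2$ and meets $F$. By Rem.~\ref{sweep} there is an irreducible $V'\subset V_2$ of dimension $m-1$ whose locus $G$ contains $e(W)$, has dimension $m$, and satisfies
$$\N(G,X)\subseteq\Pi_{V_1}+\Pi_{V_2}.$$
If all lines of $V'$ met $F$, we would have $\N(e(W),X)\subseteq\Pi_{V_1}\cap\Pi_{V_2}=\R R$. Then $\xi_{|W}\equiv 0$, against Lemma \ref{incidence}$(c)$. Thus $\dim(G\cap F)=m-2$ by Rem.~\ref{some}, and Lemma \ref{key} yields $S=\Pi_{V_1}+\Pi_{V_2}$.
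\end{proof}

\begin{proof}[Proof of Th.~\ref{general}$(b)$]
If $\rho_X\geq 7$, then $\dim S\geq\rho_X-3\geq 4$ by Prop.~\ref{conics}. By Prop.~\ref{three} no incident family $V$ has divisorial locus. Hence $\Lo V=F_T$ for every incidence variety $T$ of $V$, and the dimensions are given by Lemma \ref{incidence}. The classes of the incident families span a subspace of dimension at least $\dim S-1\geq\rho_X-4$.
\end{proof}

\section{The case of finitely many lines through each point}\label{secfinite}
\noindent In this section we prove Th.~\ref{general}$(a)$ by contradiction. We consider the family of conics given by Prop.~\ref{conics}. Its reducible members form at least two disjoint divisors. We show that each of these has positive self-intersection, which the Hodge index theorem forbids.

\begin{proof}[Proof of Th.~\ref{general}$(a)$]
We keep the setting of \ref{setting}, and assume that every point of $F$ lies on finitely many lines not contained in $F$.

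\begin{prg}\label{start}
Every incidence variety is finite over $F$. So every incident family has divisorial locus by Lemma \ref{incidence}$(d)$, and $\dim S=3$ by Propositions \ref{conics} and \ref{three}.

Let $\gamma$ and $M$ be as in Prop.~\ref{conics}. We replace $M$ with its normalization, and set $\eta:=\ev^*A$. For a class $\alpha$, let $\Delta_\alpha$ be the Cartier divisor of $M$ parametrizing the reducible members $\ell\cup\ell'$ with $[\ell]=\alpha$. These divisors are pairwise disjoint. At least two of them are non-empty, by Lemmas \ref{locus} and \ref{big} applied to the locus of $M$. We will prove that
\begin{equation}\label{goal}
\Delta_\alpha\cdot\Delta\cdot\eta^{m-2}>0\quad\text{for every irreducible component $\Delta$ of $\Delta_\alpha$.}
\end{equation}
This gives a contradiction. Indeed $\eta$ is nef, so the form $(D_1,D_2)\mapsto D_1\cdot D_2\cdot\eta^{m-2}$ on $\Nu(M)$ has at most one positive eigenvalue.
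\end{prg}

\begin{prg}\label{notation}
Fix $\alpha$ and $\Delta$. Let $V$, $T$, $P'\to\Delta$, and $F'$ be as in \ref{tails}; we have $\dim F'=m$. Set
$$E:=\Lo V,\qquad\alpha':=\gamma-\alpha,\qquad\Lambda:=\Pi_V+\R\gamma.$$
Then $\dim\Lambda=3$ and $S\not\subseteq\Lambda$. We also fix $v\in\Nu(X)$ with $v\cdot\alpha=0$ and $v\cdot R>0$. The class $v$ is ample on $F$, so $\ev^*v$ is ample on every incidence variety.

On $\Delta$, the symbols $\psi$ and $\ev$ refer to the marked point of $\ell$; both come from $T$. Let $\sigma'\subset P'$ be the section of nodes, and set $\chi:=-\sigma'_{|\sigma'}$ and $\xi':=\sigma'+\chi$. In the family of the lines $\ell$, the section of nodes is disjoint from $\sigma$. So its normal bundle has class $\psi$, and $\xi$ restricts to $\psi$ on it. Therefore
\begin{equation}\label{normal}
\Delta_{\alpha|\Delta}\equiv\psi-\chi,
\end{equation}
and, applying \eqref{LP} first to $\ell$ and then to $\ell'$, on $P'$ we have
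\begin{equation}\label{ontails}
e^*u\equiv\ev^*u+(u\cdot\alpha)\,\psi+(u\cdot\alpha')\,\xi'\qquad\text{for every }u\in\Nu(X).
\end{equation}
\end{prg}

\begin{prg}\label{allornone}
\emph{Let $V'\subset V$ be irreducible and closed, of dimension $m-1$, with $\N(\Lo V',X)\subseteq\Lambda$. If one line of $V'$ meets $F$, then all of them do.}

Indeed a point of $F\cap\Lo V'$ lies on finitely many lines of $V'$, so $\dim\Lo V'=m$. If some line of $V'$ missed $F$, then Rem.~\ref{some} and Lemma \ref{key} would give $S\subseteq\Lambda$.
\end{prg}

\begin{prg}\label{disjoint}
\emph{Let $V'$ be as in \ref{allornone}. Suppose that $G:=\Lo V'$ has dimension $m$ and is disjoint from $F$. Then $G$ is disjoint from $F_T$.}

Suppose that $G$ meets a line $\ell_0$ of $V$ that meets $F$. Take an irreducible component of $e^{-1}(G)\subset U$ that meets the fiber over $\ell_0$. It has dimension at least $m-1$, and it is generically finite over $V$ because $\ell_0\not\subset G$. Its image $V''\subseteq V$ satisfies $\N(\Lo V'',X)\subseteq\Lambda$. So $V''\neq V$ by Lemma \ref{big}, and $\dim V''=m-1$. By \ref{allornone} all lines of $V''$ meet $F$. Thus $V''$ is the image of an incidence variety $T_1$ of $V$, and every line of $T_1$ meets $G$.

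We obtain an irreducible family of pointed stable maps $\ell\cup\ell''$ of class $2\alpha$, where $\ell$ ranges over $T_1$ and $\ell''$ belongs to $V'$. Let $M_1$ be an irreducible component of $\ev^{-1}(F)\subset\Mb_{0,1}(X,2\alpha)$ containing this family, and let $D_1$ be its locus. We have $\dim M_1\geq m$. All components of all members of $M_1$ have class in $S$, so $\N(D_1,X)\subseteq S$. By Lemma \ref{big}, it is enough to show that $\dim D_1\geq m+1$.

Suppose that the general member of $M_1$ has irreducible domain. Then $D_1$ is irreducible, and it contains $F_{T_1}$ and $\ell''$. On $P_{T_1}$ we have $e^*v\equiv\ev^*v$, so a curve of class $\alpha$ in $F_{T_1}$ is the image of a fiber, and meets $F$. Hence $\ell''\not\subset F_{T_1}$, and $\dim D_1\geq m+1$.

Otherwise the general member of $M_1$ consists of two lines of class $\alpha$, the unmarked one being disjoint from $F$. The marked lines form an irreducible family containing $T_1$, hence equal to $T_1$ by Lemma \ref{incidence}$(a)$. Since $\dim M_1>\dim T_1$, a general line of $T_1$ is attached to infinitely many lines. So the image $I\subset F\times X$ of the universal family of $M_1$ under $(\ev\circ\pi,e)$ has dimension at least $(m-1)+2$. The class $v$ is trivial on all components of all members, so its pull-backs to $I$ from the two factors are numerically equivalent. As $v$ is ample on $F$, the projection $I\to X$ is finite. Again $\dim D_1\geq m+1$.
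\end{prg}

\begin{prg}\label{nolines}
\emph{The subvariety $F'$ contains no line of $V$, and $F'\not\subset E$.}

Let $c\subset P'$ be an irreducible curve mapping onto a curve of class $\alpha$. Formula \eqref{ontails}, for $u\in\Pi_V^\perp$ with $u\cdot\alpha'=1$, gives $\xi'\cdot c=0$. For $u=v$ it then gives $\ev^*v\cdot c=0$. So $c$ lies over a point of $T$, and $\psi\cdot c=0$. Thus $e^*u\cdot c=0$ for every $u$, which is absurd. The second assertion follows from Rem.~\ref{sweep} and Lemma \ref{big}.
\end{prg}

\begin{prg}
\emph{There is an integer $k\geq 1$ such that}
\begin{equation}\label{chi}
-k\chi\equiv\ev^*E+(E\cdot\alpha)\,\psi,
\end{equation}
\emph{in the sense that the two sides have the same intersection with any $m-2$ Cartier divisors on $\Delta$.}

By \ref{nolines}, $e^*E$ is an effective divisor on $P'$, and it contains $\sigma'$. Let $W\neq\sigma'$ be a component of it that meets $\sigma'$. Then $e(W)$ has dimension $m-1$ by Lemma \ref{lines}, and it contains no line of $V$. By Rem.~\ref{sweep} there is an irreducible $V'\subset V$ of dimension $m-1$ whose locus $G$ contains $e(W)$, has dimension $m$, and satisfies $\N(G,X)\subseteq\Lambda$.

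Since $e(\sigma')\subset F_T$, the subvariety $G$ meets $F_T$. By \ref{disjoint} it meets $F$, and by \ref{allornone} all lines of $V'$ meet $F$. Hence $\N(e(W),X)\subseteq\Pi_V$, and $\xi'_{|W}\equiv 0$ by \eqref{ontails}. Therefore $\sigma'\cdot W$ pushes forward to $-j\chi$, where $j\geq 0$ is the degree of $W$ over $\Delta$. The cycle $\sigma'\cdot\sigma'$ pushes forward to $-\chi$, and the remaining components of $e^*E$ do not meet $\sigma'$.

Thus $(e^*E)_{|\sigma'}\equiv-k\chi$ with $k\geq 1$. Restricting \eqref{ontails} to $\sigma'$, for $u=E$, we get \eqref{chi}.
\end{prg}

\begin{prg}
\emph{The morphism $\Delta\to T$ is generically finite.}

Along a complete irreducible curve in a fiber of this morphism, the line $\ell$ is constant. The node is constant too, because it avoids the marked point. So $\chi$ is positive on such a curve by Lemma \ref{psi}, while the right hand side of \eqref{chi} is trivial on it. Suppose that the image of $\Delta$ has dimension $i\leq m-2$. Intersecting \eqref{chi} with $\eta^i$ and with $m-2-i$ ample divisors on $\Delta$ then gives a contradiction.

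In particular $\eta^{m-1}\cdot\Delta>0$.
\end{prg}

\begin{prg}
A general line of $V$ meets the smooth locus of the hypersurface $E$. By \cite[Th.~II.1.3]{Kol} we have
$$n-2=\dim V\geq-K_E\cdot\alpha+(n-1)-3=n-3-E\cdot\alpha,$$
so $E\cdot\alpha\geq-1$. By \eqref{normal} and \eqref{chi},
$$k\,\Delta_{\alpha|\Delta}\equiv\ev^*E+(k+E\cdot\alpha)\,\psi.$$
Here $k+E\cdot\alpha\geq 0$ and $\psi$ is nef. Moreover $\ev^*E$ is a positive multiple of $\eta$, because $E\cdot R>0$. This proves \eqref{goal}, and Th.~\ref{general}$(a)$.\qedhere
\end{prg}
\end{proof}

\section{Smooth fibers with split normal bundle}\label{seclocal}
\noindent Let $X$ and $F\subset\pr^N$ be as in Th.~\ref{barth}, and let $f$ be the contraction. We set again $m:=n-2$. Then $m\leq N\leq 2m-4$, so $m\geq 4$.

\begin{lemma}\label{local}
Let $G_1,G_2\subset X$ be irreducible subvarieties of dimension $m$, different from $F$ and meeting $F$. Suppose that $G_1$ contains an irreducible surface $J$ such that $J\cap F$ is finite and non-empty. Then every analytic neighborhood of $F$ contains a point of $(G_1\cap G_2)\smallsetminus F$.
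\end{lemma}
\begin{proof}
\begin{prg}
By adjunction $F$ is Fano. So $\operatorname{Pic}(F)=H^2(F,\Z)$, and $H^1(F,\ol_F(j))=0$ for every $j\in\Z$ by Kodaira vanishing. Since $R^if_*\ol_X=0$ for $i>0$, the exponential sequence shows that $\ol_F(1)$ extends to a line bundle $L$ on an analytic neighborhood $\ma{U}$ of $F$.

Let $\ma{I}$ be the ideal sheaf of $F$. Each $\ma{I}^k/\ma{I}^{k+1}$ is a direct sum of line bundles $\ol_F(j)$. By the theorem on formal functions, $R^1f_*(\ma{I}^k\otimes L^j)$ vanishes at the point $f(F)$ for all $k\geq 0$ and $j\in\Z$. After shrinking $\ma{U}$, we can therefore lift the coordinates of $\pr^N$ to sections $x_0,\dotsc,x_N$ of $L$. We can also find sections $y_1$ of $L^{-a}$ and $y_2$ of $L^{-b}$ that generate $\ma{I}$.

These sections define a holomorphic map
$$\Phi\colon\ma{U}\longrightarrow\bigl((\C^{N+1}\smallsetminus\{0\})\times\C^2\bigr)/\C^*,\qquad t\cdot(x,y_1,y_2)=(tx,t^{-a}y_1,t^{-b}y_2).$$
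It is injective and immersive along $F$. The function $h:=|x|^a|y_1|+|x|^b|y_2|$ is $\C^*$-invariant, and $h\circ\Phi$ vanishes exactly on $F$. So, shrinking $\ma{U}$ again, we can assume that $\Phi$ is a closed embedding into $\{h<\varepsilon\}$ for some $\varepsilon>0$. We can take $\ma{U}$ as small as we like.
\end{prg}

\begin{prg}
Let $\Omega:=\{h<\varepsilon\}\subset\C^{N+3}$. This open set contains the plane $\{x=0\}$. The inverse image of $\Phi(G_i\cap\ma{U})$ is a closed analytic subset of $\Omega\smallsetminus\{x=0\}$, of pure dimension $m+1>2$. By the Remmert--Stein theorem, its closure $\widehat{G}_i$ in $\Omega$ is analytic.

Take a sequence in $G_2\smallsetminus F$ converging to a point of $F$, and choose representatives with $|y|=1$. Since $h$ tends to zero, so does $x$. Hence $\widehat{G}_2$ contains a point $(0,y^0)$ with $y^0\neq 0$.

Let $z\in J\cap F$, and trivialize $L$ near $z$. The map of germs $(y_1,y_2)\colon(J,z)\to(\C^2,0)$ is finite, hence surjective. So for small $t\neq 0$ there are points $p_t\in J$, converging to $z$, such that $y(p_t)=(t^ay^0_1,t^by^0_2)$. Acting by $t$ we see that $(t\,x(p_t),y^0)\in\widehat{G}_1$. In the limit, $(0,y^0)\in\widehat{G}_1$.

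At $(0,y^0)$, the intersection $\widehat{G}_1\cap\widehat{G}_2$ has dimension at least
$$2(m+1)-(N+3)\geq 3.$$
So it contains a point with $x\neq 0$ and $y\neq 0$. This gives a point of $G_1\cap G_2$ in $\ma{U}\smallsetminus F$.\qedhere
\end{prg}
\end{proof}

\begin{proof}[Proof of Th.~\ref{barth}]
Suppose that $\rho_X\geq 6$. The normal bundle of $F$ is not trivial, so we are in the setting of \ref{setting}. By Th.~\ref{general}$(a)$ there is an incidence variety $T_1$, of an incident family $V_1$, containing a curve contracted by $\ev$. The corresponding lines sweep out a surface $J\subset F_{T_1}$. We have $\N(J,X)=\R[V_1]$ by Lemma \ref{locus}, so $J\cap F$ is finite.

By Prop.~\ref{conics} we have $\dim S\geq 3$. So there is an incident family $V_2$ with $\Pi_{V_2}\neq\Pi_{V_1}$; let $T_2$ be one of its incidence varieties. Every irreducible component of $F_{T_1}\cap F_{T_2}$ is contracted to a point by $f$, because its curves have class in $\Pi_{V_1}\cap\Pi_{V_2}=\R R$. Hence each component is either contained in $F$ or disjoint from $F$. This contradicts Lemma \ref{local}.
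\end{proof}

\begin{proof}[Proof of Th.~\ref{main}]
Consider $\pr(\ma{N}_{F/X}^\vee)$. Its anticanonical class is the sum of twice the tautological class, which is ample, and the pull-back of $-K_{X|F}$. So it is a Fano manifold. By the Main Theorem of \cite{APW}, a rank two bundle on $\pr^m$, $m\geq 4$, whose projectivization is Fano is a sum of line bundles. Thus $\ma{N}_{F/X}\cong\ol(-a)\oplus\ol(-b)$ with $a,b>0$, and Th.~\ref{barth} applies with $N=n-2\leq 2n-8$.
\end{proof}

\section{Examples}\label{secex}
\noindent We denote a divisor class and its pull-backs by the same symbol. We use that a combination with positive coefficients of nef classes forming a basis of $\Nu$ is ample.

\begin{example}[the bound $\rho_X\leq 5$ is attained]\label{ex5}
Let $F$ be a smooth Fano variety with $\rho_F=1$ and $\dim F\geq 2$, and let $h$ be very ample on $F$. Let $a_1,a_2>0$ be such that $-K_F-(a_1+a_2)h$ is ample. These conditions hold for every $(F,a,b)$ occurring in Th.~\ref{barth}, by adjunction and the Barth--Larsen theorem \cite[\S 3.2]{Laz}. They hold in particular for $F=\pr^{n-2}$ and $a_1=a_2=1$.

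Choose smooth transverse divisors $Z_i\in|a_ih|$. Let $X_i$ be the blow-up of $F\times\pr^1$ along $Z_i\times\{0\}$, with exceptional divisor $E_i$; this is a case of the construction in \cite[Ex.~3.4]{CD}. Let $t_i$ be the class of a point of the factor $\pr^1$. The fiber product $X:=X_1\times_FX_2$ is smooth, with $\rho_X=5$. The classes $h$, $t_i$, and $H_i:=a_ih+t_i-E_i$ are base-point-free, and they form a basis of $\Nu(X)$. Since
$$-K_X=H_1+H_2+t_1+t_2+\bigl(-K_F-(a_1+a_2)h\bigr),$$
the variety $X$ is Fano.

Let $D_i\subset X$ be the inverse image of the transform of $F\times\{0\}$ in $X_i$. Its class is $t_i-E_i$. Then $D_1\cap D_2\cong F$, with normal bundle $\ol_F(-a_1)\oplus\ol_F(-a_2)$. The nef class $H_1+H_2+t_1+t_2$ is trivial on $D_1\cap D_2$. Every curve on which it vanishes is negative on both $D_1$ and $D_2$. Hence it defines a small elementary contraction with exceptional locus $D_1\cap D_2$.
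\end{example}

\begin{example}[two cases with $N=2n-7$ and $\rho_X=6$]\label{ex6}
Let $F$ be either $\pr^3$ or a smooth quadric in $\pr^5$, with hyperplane class $h$. In both cases $-K_F=4h$, and $F$ contains two disjoint linear subspaces $Z_1,Z_2$ of codimension two. Let $\widetilde{F}$ be the blow-up of $F$ along $Z_1\cup Z_2$, with exceptional divisors $e_1,e_2$.

Let $X_0:=\pr_F(\ol\oplus\ol(1)^{\oplus 2})$, with tautological class $H$, so that $-K_{X_0}=3H+2h$. The class $H$ is base-point-free and big. It contracts precisely the section $F_0\cong F$ with normal bundle $\ol(-1)^{\oplus 2}$. There is a divisor $E_0\cong F\times\pr^1$ in $|H|$, disjoint from $F_0$, on which $H$ restricts to $h+t$, where $t$ is the class of a point of $\pr^1$.

We first blow up $Z_1\times\pr^1$ and $Z_2\times\pr^1$ in $X_0$, with exceptional divisors $A_1,A_2$. The transform of $E_0$ is $\widetilde{F}\times\pr^1$. We then blow up $\widetilde{F}\times\{0\}$ and $\widetilde{F}\times\{\infty\}$, with exceptional divisors $G_1,G_2$. The resulting variety $X$ is smooth, with $\rho_X=6$. If $E\cong\widetilde{F}\times\pr^1$ is the transform of $E_0$, we have $E=H-A_1-A_2-G_1-G_2$ and
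$$-K_X=E+(H+h-A_1)+(H+h-A_2)=E+H+(H+2h-A_1-A_2).$$
The classes in parentheses are base-point-free. The restriction
$$-K_{X|E}=h+2(h-e_1)+2(h-e_2)+t$$
is ample.

Suppose that an irreducible curve $C\not\subset E$ has $-K_X\cdot C\leq 0$. Then $E$, $H$, and both classes $H+h-A_i$ vanish on $C$. As $H\cdot C=0$, either $C\subset F_0$ or $C$ is contracted in $X_0$. In the first case $(H+h-A_i)\cdot C=h\cdot C>0$. In the second case $A_1\cdot C=A_2\cdot C=0$, so $C$ is a fiber of the last blow-up, and $E\cdot C=1$. Both cases are impossible. So $-K_X$ is big and positive on every curve, and it is ample by the base-point-free theorem.

The centers of the blow-ups are disjoint from $F_0$, so the same blow-ups can be performed after contracting $F_0$. Hence $X$ has a small elementary contraction with exceptional locus $F_0$. For $F=\pr^3$ this shows that Th.~\ref{main} fails in dimension $5$. For the quadric it shows that the assumption $N\leq 2n-8$ in Th.~\ref{barth} is needed also in dimension $6$.
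\end{example}

\end{document}
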